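\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand\M[1]{\operatorname{M}_{#1}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\id{\operatorname{id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\sub{\subseteq}

\title[Wedderburn decomposition of Zariski-closed algebras]
{A short proof of the Wedderburn decomposition of Zariski-closed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Belov-Kanel, Rowen and
Vishne: a Zariski-closed algebra splits over its radical, and has a block
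triangular form whose diagonal blocks are glued by powers of the Frobenius
map. The complement is obtained by lifting one finite subalgebra and
intersecting its linear span with the given algebra. No PI-theory and no
classification of polynomial relations is used. Over a finite field the
argument also shows that all complements are closed and conjugate. We
conclude by recovering the finitely generated generic algebras.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $A$ over a field $F$ is called {\bf representable} if it is
isomorphic to an $F$-subalgebra of $\M{n}(K)$ for some field
$K\supseteq F$. When $F$ is infinite, its polynomial identities are those
of the finite dimensional $K$-algebra $KA$. When $F$ is finite, passing to
$KA$ can destroy identities, whereas passing to the Zariski closure does
not. This led Belov-Kanel, Rowen and Vishne \cite{BRV1} to study
{\bf Zariski-closed algebras}, such as
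$$\left\{\begin{pmatrix}\alpha&\beta\\0&\alpha^{q}\end{pmatrix}:
\alpha,\beta\in K\right\}\qquad (F=\F_q),$$
which in general are neither finite dimensional over $F$ nor vector spaces
over $K$. Their main structure theorem \cite[Theorem~3.33]{BRV1} asserts
that such an algebra is the direct sum of its radical $J$ and a subalgebra
$S$, where $S$ is a product of matrix algebras over finite fields and
over~$K$. Its explicit form \cite[Theorem~5.14]{BRV1} places $S$ in
diagonal blocks related only by Frobenius maps. These results underlie the
theory of full quivers \cite{BRV2}. Our purpose is to prove both of them
directly from textbook facts.

In all that follows, $K$ is algebraically closed and $F$ is an arbitrary
subfield. We put $q=|F|$ for finite $F$, and $q=1$ otherwise. Algebras are
associative and need not have an identity element. ``Closed'' refers to
the Zariski topology. Working inside $\M{n}(K)$ loses nothing, since every
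finite dimensional $K$-algebra is a linear, hence closed, subalgebra of a
matrix algebra.

In \cite{BRV1}, the quotient $A/J$ is determined by means of the structure
theory of simple and prime PI-algebras, and the gluing by means of a
classification of polynomial relations
\cite[Theorems~4.10 and~4.15]{BRV1}. We replace the former by the
observation that the tangent space of $A$ at $0$ is an ideal of $KA$, and
the latter by the linear independence of characters. The splitting is
referred in \cite{BRV1} to the split case of Wedderburn's principal
theorem. However, when $F$ is finite and $A/J$ is infinite, one has to
lift the field $K$ to a noncommutative ring which is not a $K$-algebra,
and this calls for an additional argument; see Example~\ref{nosplit}. Our
argument is to choose a \emph{finite} semisimple subalgebra $C\sub A$ whose
span $KC$ complements the radical of $KA$, and to put
$$S=A\cap KC.$$
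Taking $p$th powers shows that this intersection is large enough.

Closed algebras are instances of Greenberg's algebraic rings \cite{G},
whose structure was studied further by Rapinchuk \cite[\S2]{R}. The nearest
precedent for our use of $p$th powers is due to Boyarchenko and Rapinchuk
\cite[\S3]{BR}, who lift the residue field of a connected commutative
algebraic ring in this way; the device itself is Teichm\"uller's. Passing
to tangent spaces and averaging with a separability element are standard
techniques, and the conclusion of Lemma~\ref{frob} is well known. That $S$
can be recovered by intersecting $A$ with a $K$-algebra is noted in
\cite[\S2]{BRV2}, as a consequence of the structure theorem. Our
contribution is to produce this $K$-algebra first, from a finite
subalgebra, and to deduce the theorem from it.

Section~\ref{s:back} lists the facts that we quote. The main theorem,
Theorem~\ref{main}, is proved in Section~\ref{s:struc}, and its explicit
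form in Section~\ref{s:block}. In Section~\ref{s:gen} we apply it to
generic algebras. We do not revisit the analysis of off-diagonal relations
in \cite{BRV1}, or the explicit generators for generic algebras which are
built on it.

\section{Background}\label{s:back}

\subsection{Finite dimensional algebras}

We use Wedderburn's theorems that a finite dimensional algebra without
nonzero nilpotent ideals is a product of matrix algebras over division
rings, and that finite division rings are fields. We also need the
following, for which see \cite[Chapter~10 and \S11.6]{P}.

\begin{thm}\label{classical}
Let $R$ be a finite dimensional algebra over a perfect field $F$.
\begin{enumerate}
\item $R=C\oplus\Rad(R)$ for some subalgebra $C$, and any two such
subalgebras are conjugate under $1+\Rad(R)$.
\item If $R$ is semisimple, then so is $K\otimes_F R$. Moreover, $R$ has a
{\bf separability element} $\sum a_j\otimes b_j\in R\otimes_F R$; that is,
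$\sum a_jb_j=1$ and $\sum ca_j\otimes b_j=\sum a_j\otimes b_jc$ for all
$c\in R$.
\end{enumerate}
\end{thm}

For algebras without $1$, part (1) follows by adjoining an identity
element.

\subsection{Algebraic groups}

Let $G$ be a closed additive subgroup of a finite dimensional $K$-space
$V$. We need two basic facts:
\begin{itemize}
\item[(G1)] The image of $G$ under a linear map is closed
\cite[\S7.4]{H}.
\item[(G2)] The tangent space of $G$ at $0$ is a $K$-subspace of $V$ of
dimension $\dim G$ \cite[\S\S5.1, 9.1]{H}.
\end{itemize}
A linear map is its own differential, so a linear map of $V$ sending $G$
into itself also preserves this tangent space.

\subsection{Frobenius automorphisms}

In characteristic $p>0$, the map $\alpha\mapsto\alpha^{p^d}$ is an
automorphism of $K$ for each $d\in\Z$. For a matrix $x$, we write
$x^{[r]}$ for the matrix obtained by raising each entry to the power $r$.

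\begin{lem}\label{frob}
Suppose $K$ has characteristic $p>0$. If $\sigma$ is an automorphism of
$K$ whose graph is closed in $K^2$, then $\sigma(\alpha)=\alpha^{p^d}$ for
some fixed $d\in\Z$.
\end{lem}

\begin{proof}
A nonzero polynomial vanishing on the graph gives a linear dependence
among the characters $\alpha\mapsto\alpha^a\sigma(\alpha)^b$ of $K^\times$.
Distinct characters are linearly independent \cite[VI, \S4]{L}, so two of
these coincide. Thus there are integers $(r,s)\ne(0,0)$ with
$\sigma(\alpha^s)=\alpha^r$ for all $\alpha\in K^\times$.

In particular, $\alpha^r=1$ and $\alpha^s=1$ have the same solutions. The
first equation has infinitely many solutions if $r=0$, and otherwise their
number is the largest divisor of $r$ prime to $p$. Hence $s\neq0$ and
$r=\pm p^ds$ with $d\in\Z$. Every $\beta\in K^\times$ is an $s$th power,
so $\sigma(\beta)=\beta^{\pm p^d}$. The minus sign would make inversion
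additive, whereas $(\beta+1)^{-1}=\beta^{-1}+1$ has at most two solutions.
\end{proof}

\section{The radical and its complement}\label{s:struc}

Let $A$ be a closed $F$-subalgebra of $\M{n}(K)$. Put
$$B=KA,\qquad N=\Rad(B),\qquad J=A\cap N,$$
so that $N^n=0$. A bar denotes the image in
$$\bar B=B/N=\M{n_1}(K)\times\dots\times\M{n_t}(K).$$
Then $\bar A\cong A/J$ spans $\bar B$, and is closed by (G1).

\begin{rem}\label{infinite}
If $F$ is infinite, then $A=B$. Indeed, for $0\ne a\in A$, the closed
subset $A\cap Ka$ of the line $Ka$ is infinite, so it is the whole line.
\end{rem}

\subsection{The semisimple quotient}

\begin{lem}\label{simple}
Let $R$ be a closed subring of $\M{m}(K)$ which spans it over $K$. Then,
for a suitable choice of matrix units, $R=\M{m}(L)$, where $L$ is $K$ or a
finite subfield of $K$.
\end{lem}

\begin{proof}
Suppose $R$ is infinite. Its tangent space $T$ at $0$ is nonzero by (G2),
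and is preserved by left and right multiplication by elements of $R$.
Since $R$ spans, $T$ is an ideal of $\M{m}(K)$. Hence $T=\M{m}(K)$, so
$\dim R=m^2$ and $R=\M{m}(K)$.

Suppose $R$ is finite. A nilpotent ideal of $R$ spans a nilpotent ideal of
$\M{m}(K)$, so $R$ is semisimple. Its center consists of scalar matrices,
so it is a finite subfield $L$ of $K$, and $R\cong\M{r}(L)$ for some $r$.
The simple algebra $K\otimes_LR\cong\M{r}(K)$ maps onto $\M{m}(K)$. Thus
$r=m$, and the matrix units of $R$ serve for $\M{m}(K)$.
\end{proof}

\begin{prop}\label{quotient}
There is an isomorphism of $F$-algebras
$$\theta\colon\ \M{m_1}(L_1)\times\dots\times\M{m_k}(L_k)\longrightarrow
\bar A,$$
where each $L_u$ is $K$ or a finite field between $F$ and $K$. For
suitable matrix units in the factors of $\bar B$, it has the form
\begin{equation}\label{theta}
\theta(x_1,\dots,x_k)=
\bigl(x_{u(1)}^{[q^{d_1}]},\dots,x_{u(t)}^{[q^{d_t}]}\bigr),
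\qquad d_i\ge0.
\end{equation}
\end{prop}

\begin{proof}
By Remark~\ref{infinite} we may assume that $F$ is finite. Let
$\pi_i\colon\bar A\to\M{n_i}(K)$ be the projections. By (G1) and
Lemma~\ref{simple}, each $\pi_i(\bar A)$ is a matrix algebra over $K$ or
over a finite field. The distinct kernels $P_1,\dots,P_k$ of the $\pi_i$
are therefore maximal ideals, with unital quotients and zero intersection.
The Chinese Remainder Theorem gives $\bar A\cong\prod\bar A/P_u$.

For each $u$, fix $j$ with $\ker\pi_j=P_u$, and identify $\bar A/P_u$ with
$\pi_j(\bar A)=\M{m_u}(L_u)$. If also $\ker\pi_i=P_u$, then
$\pi_i\pi_j^{-1}$ is an $F$-isomorphism
$\pi_j(\bar A)\to\pi_i(\bar A)$. Use it to transport the matrix units from
the $j$th factor to the $i$th. It then acts entrywise, by an
$F$-isomorphism $\sigma$ between the centers. These centers are both $K$,
or are finite subfields of the same order, so $\sigma$ is an automorphism
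of $L_u$.

If $L_u$ is finite, then $\sigma$ is a power of the Frobenius map. If
$L_u=K$, the same holds by Lemma~\ref{frob}, because the graph of
$\sigma$ consists of the pairs of scalar matrices in
$(\pi_j,\pi_i)(\bar A)$, which is closed by (G1). Since $\sigma$ fixes
$F$, we get $\sigma(\alpha)=\alpha^{q^{d_i}}$ with $d_i\in\Z$. Replacing
each $x_u$ by $x_u^{[q^d]}$, for large $d$, makes all the $d_i$
nonnegative.
\end{proof}

In particular, $A/J$ is semisimple. Since $J$ is nilpotent, it is both the
largest nilpotent ideal and the Jacobson radical of $A$.

\subsection{The Wedderburn decomposition}

\begin{thm}\label{main}
Every closed $F$-subalgebra $A$ of $\M{n}(K)$ has a decomposition
$A=S\oplus J$, where $J=\Rad(A)$ is nilpotent and $S\cong A/J$ is a closed
subalgebra, isomorphic to a finite product of matrix algebras over finite
fields and over $K$. More precisely, $S=A\cap\Sigma$ for a $K$-subalgebra
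$\Sigma$ with $B=\Sigma\oplus N$.
\end{thm}

\begin{proof}
For infinite $F$, apply Theorem~\ref{classical}(1) to the $K$-algebra
$A=B$. Assume from now on that $F$ is finite, of characteristic $p$.

\smallskip
\emph{Step 1: A finite subalgebra spanning $\bar B$.}
For each finite field $E\sub K$ containing $F$ and all the finite $L_u$,
put
$$\bar A_E=\theta\Bigl(\prod_u\M{m_u}(L_u\cap E)\Bigr).$$
These finite semisimple algebras form a directed family. Their union is
dense in $\bar A$, because $\theta$ is polynomial and the union of the
fields $E$ is dense in $K$. Choose $\bar C=\bar A_E$ with $\dim K\bar C$
maximal. Then $K\bar C$ contains the union and is closed, so
$K\bar C=\bar B$. Since $\bar C$ contains the matrix units of $\bar A$,
the algebra $\bar A$ is generated by $\bar C$ and the center
$Z=\theta(\prod L_u)$ of $\bar A$.

\smallskip
\emph{Step 2: Lifting $\bar C$.}
Take any finite set $X\sub A$ with image $\bar C$, and let $R$ be the
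$F$-algebra that it generates. For $x,x'\in X$ write $xx'=x''+y$ with
$x''\in X$ and $y\in J$, and let $Y$ be the finite set of these $y$. By
induction on length, each word in $X$ is a sum of products
$y_1\cdots y_rx$, with $r\ge 0$, $y_i\in Y$ and $x\in X\cup\{1\}$. Such a
product vanishes for $r\ge n$, so $R$ is finite. Its radical is $R\cap J$.
By Theorem~\ref{classical}(1), it has a subalgebra $C$ mapping
isomorphically onto $\bar C$.

Put $\Sigma=KC$. Being an image of $K\otimes_FC$, it is semisimple, so
$\Sigma\cap N=0$. It maps onto $K\bar C=\bar B$, so $B=\Sigma\oplus N$.
Thus $S=A\cap\Sigma$ is a closed subalgebra which contains $C$ and meets
$J$ trivially. It remains to prove that $\bar S\supseteq Z$, since then
$\bar S=\bar A$.

\smallskip
\emph{Step 3: Lifting the center.}
Let $\bar a\in Z$, with $a\in A$. For a separability element
$\sum a_j\otimes b_j$ of $C$, the element $z=\sum a_jab_j$ of $A$ commutes
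with $C$, and $\bar z=\bar a\sum\bar a_j\bar b_j=\bar a$. Write $z=s+y$,
with $s\in\Sigma$ and $y\in N$. As $z$ commutes with $KC=\Sigma$, it
commutes with $s$, and hence so does $y$. For a power $Q\ge n$ of $p$ we
obtain
\begin{equation}\label{power}
z^Q=s^Q+y^Q=s^Q\in A\cap\Sigma=S.
\end{equation}
So $\bar S$ contains the $Q$th power of every element of $Z$. These powers
exhaust $Z$, which is a product of perfect fields.
\end{proof}

The same computation gives an analog of Malcev's uniqueness theorem.

\begin{cor}\label{malcev}
If $F$ is finite, then every $F$-subalgebra $S'$ with $A=S'\oplus J$ is
conjugate to $S$ under $1+J$. In particular, $S'$ is closed.
\end{cor}

\begin{proof}
Let $C'\sub S'$ correspond to $\bar C$; it may replace $C$ in the proof
above. Each central element of $S'$ has the form $z^Q$ with $z$ central in
$S'$, so it lies in $KC'$ by \eqref{power}. Hence $S'\sub A\cap KC'$, and
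equality holds because both are complements of $J$. Step~2, with
$X=C\cup C'$, puts $C$ and $C'$ in one finite algebra. By
Theorem~\ref{classical}(1), $C'=gCg^{-1}$ for some $g\in1+J$. Since
$gAg^{-1}=A$, we get $S'=gSg^{-1}$.
\end{proof}

Knowing only that $J$ is nilpotent and that $A/J$ is a product of matrix
algebras over fields would not suffice for Theorem~\ref{main}. The
following example comes from the familiar Hochschild cocycle attached to a
pair of derivations.

\begin{exmpl}\label{nosplit}
Let $L=\F_p(s,t)\sub K$, and consider the (non-closed) $\F_p$-algebra
$$A=\left\{\begin{pmatrix}a&\partial a/\partial s&c\\
0&a&\partial a/\partial t\\0&0&a\end{pmatrix}: a,c\in L\right\}.$$
Here $J=Le_{13}$ and $A/J\cong L$. Any lifts of $s$ and $t$ have
commutator $e_{13}$, so $J$ has no complement.
\end{exmpl}

\section{Block form and Frobenius gluing}\label{s:block}

We keep the notation of Section~\ref{s:struc}. To allow for algebras
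without $1$, let $x_0$ denote the $1\times1$ zero matrix.

\begin{thm}\label{block}
After a change of basis in $K^n$, the radical $J$ is strictly upper block
triangular, and
$$S=\Bigl\{\diag\bigl(x_{v_1}^{[q^{c_1}]},\dots,
x_{v_\ell}^{[q^{c_\ell}]}\bigr):\ x_u\in\M{m_u}(L_u)
\text{ for } 1\le u\le k\Bigr\},$$
where $c_r\ge0$, $0\le v_r\le k$, and each of $1,\dots,k$ occurs among
the $v_r$. Thus $A$ is in Wedderburn block form, and all gluing of
diagonal blocks is Frobenius gluing.
\end{thm}

\begin{proof}
Take a maximal chain $0=V_0\subset\dots\subset V_\ell=K^n$ of
$B$-invariant subspaces. Since $N$ is a nilpotent ideal,
$NV_r\sub V_{r-1}$. Since $\Sigma$ is semisimple, $V_r=V_{r-1}\oplus W_r$
for some $\Sigma$-invariant $W_r$. As $B=\Sigma\oplus N$, maximality shows
that $W_r$ has no proper nonzero $\Sigma$-invariant subspace. So $W_r$ is
either a line annihilated by $\Sigma$, or the natural module of a factor
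$\M{n_i}(K)$ of $\Sigma\cong\bar B$. Every factor occurs, because $\Sigma$
acts faithfully. Choose the basis of $W_r$ according to the matrix units
of Proposition~\ref{quotient}. Then $N$ is strictly upper block
triangular, and the diagonal blocks of $S\cong\bar A$ are read off from
\eqref{theta}.
\end{proof}

\section{Generic algebras}\label{s:gen}

We finish with the consequence for varieties drawn in \cite[\S7]{BRV1}.
Write $\id(A)$ for the ideal of polynomial identities of $A$, with
coefficients in $F$. For any $F$-subalgebra $A\sub\M{n}(K)$, the set of
$l$-tuples from $A$ is dense in the set of $l$-tuples from its closure.
Hence the closure is an $F$-algebra with the same identities, and we may
continue to assume that $A$ is closed.

\begin{constr}\label{generic}
Let $\mathcal O$ be the coordinate ring of the variety
$A\times\dots\times A$ ($m$ factors). Its $m$ projections are elements
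$Y_1,\dots,Y_m$ of $\M{n}(\mathcal O)$. The {\bf generic algebra}
$\mathcal Y_m$ is the $F$-algebra that they generate.
\end{constr}

By definition, $f(Y_1,\dots,Y_m)=0$ if and only if $f\in\id(A)$. Thus
$\mathcal Y_m$ is the relatively free algebra of rank $m$ in the variety
of $A$. It is representable, because $\mathcal O$ embeds in the product of
the function fields of finitely many irreducible components, and these
have a common extension over $K$. The next proof follows the idea of
counting radical substitutions used in \cite[\S7]{BRV1}.

\begin{thm}\label{rank}
Suppose $A/J$ has $k$ simple components and $J^\nu=0$. Then
$\id(\mathcal Y_m)=\id(A)$ for every $m\ge2k+\nu-1$. In particular, the
variety of any representable algebra is generated by a finitely generated,
representable, relatively free algebra.
\end{thm}

\begin{proof}
Clearly $\id(A)\sub\id(\mathcal Y_m)$. Every $m$-generated subalgebra of
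$A$ is an image of $\mathcal Y_m$, so it suffices to show that each
$f\notin\id(A)$ fails in such a subalgebra.

Let $S_E\sub S$ correspond to the algebra $\bar A_E$ of Step~1, taking
$E=F$ if $F$ is infinite. The union of the $S_E$ is dense in $S$, so
$$f(s_1+y_1,\dots,s_l+y_l)\ne0$$
for some $E$, some $s_i\in S_E$ and some $y_i\in J$. Expand this value as
$\sum_I f_I$, where $f_I$ collects the terms involving exactly the $y_i$
with $i\in I$. Choose $I$ minimal with $f_I\ne0$. Then $|I|<\nu$, and
setting $y_i=0$ for $i\notin I$ leaves the nonzero value $f_I$. So $f$
fails in the algebra generated by $S_E$ and at most $\nu-1$ further
elements. Finally, each of the $k$ components of $S_E$ is generated by a
cyclic permutation matrix together with $\zeta e_{11}$, where $\zeta\ne0$
generates its center over $F$.
\end{proof}

\begin{rem}
Theorem~\ref{rank} bounds the PI-generic rank in the sense of basic rank.
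The definition in \cite{BRV1} can also be read as asking for a finitely
generated subalgebra of $A$ itself having the same identities as $A$. None
exists if $F$ is finite, $K$ is algebraic over $F$ and $S$ is infinite:
finitely generated subalgebras are then finite, so each satisfies an
identity $x^a=x^b$ with $a\ne b$, which $K$ does not.

In all other cases one does exist. Indeed, $S$ then has a dense finitely
generated subalgebra $S_0$. (In the components with $L_u=K$, take entries
in $F$ if $F$ is infinite, and otherwise in $F[\tau]$ with $\tau\in K$
transcendental over $F$.) In the proof above we may take $s_i\in S_0$. The
value of $f$ is then a polynomial function of degree less than $\nu$ in
$(y_i)_{i\in I}\in(KJ)^I$, since $(KJ)^\nu=0$. For each size of $I$, such
functions form a finite dimensional space. Hence there is a finite set
$W\sub J$, independent of $f$, such that any of them which vanishes on
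$W^I$ vanishes on all $I$-tuples from $J$. The subalgebra generated by
$S_0$ and $W$ has the same identities as $A$.
\end{rem}

\end{document}
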